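\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Result}[Theorem]{Result}
\newtheorem{Addendum}[Theorem]{Addendum}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\makeatletter\let\c@equation\c@Theorem\makeatother
\renewcommand{\theequation}{\theTheorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Br}{Br}

\begin{document}
\title{The second cohomotopy set through dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite complex and let $\beta\in H^2(X;\Z)$. The homotopy classes of maps $X\to S^2$ which induce $\beta$ were enumerated by Pontrjagin for 3-complexes and by Taylor for 4-complexes. Here they are enumerated through dimension 8, using connective real $K$-theory and one operation on it, and their existence is decided through dimension 9. Both ranges are sharp for these invariants.

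The answer is worked out for all closed manifolds of dimensions 5 and 6, with no condition on the fundamental group or on orientability. For example, a class $\beta$ on a closed spin 6-manifold comes from $S^2$ if and only if $\beta^2=0$ and $p_1\beta$ is divisible by 48.
\end{abstract}
\maketitle

\section{Results and discussion}

Throughout, $X$ and $Y$ are finite connected complexes, $M$ is a closed connected smooth manifold, and cohomology is integral unless other coefficients are shown. Let $p_\#\colon[X,S^2]\to H^2(X)$ pull back the first Chern class of the Hopf bundle. Call $\beta\in H^2(X)$ \emph{realized} if $p_\#^{-1}(\beta)$ is non-empty.

Taylor \cite[Theorem 1.2]{Taylor} found the isotropy subgroups in the exact sequence of a principal fibration. Applying this to $S^3\to S^2\to BS^1$, he extended Pontrjagin's classification \cite{Pontrjagin} to 4-complexes \cite[Theorem 6.6]{Taylor}. In that dimension $\beta$ is realized exactly when $\beta^2=0$, and $p_\#^{-1}(\beta)$ is then the cokernel of a homomorphism $H^1(X)\to[X,S^3]$ which depends only on $\beta$. Kirby, Melvin and Teichner \cite[Theorem 3]{KMT} describe $p_\#^{-1}(\beta)$ in every dimension as a coset space of $[X,S^3]$. This leaves the group, the subgroup and the set of realized classes to be computed.

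The answer changes form above dimension 4. In dimension 5 a class of square zero need not be realized (Example \ref{lens}). In dimension 6 the isotropy subgroup need not be normal, or be determined by $\beta$ (Example \ref{nonnormal}).

\medskip
Let $ko$ be connective real $K$-theory. By Bott periodicity
\[
ko^4(X)=[X,BSp],\qquad ko^3(X)=[X,Sp],\qquad ko^2(X)=[X,\Omega Sp].
\]
Let $q$ denote extension of scalars from $\mathbb C$ to $\mathbb H$, and let $L_\beta$ be the line bundle with $c_1=\beta$. Regard $\alpha\in H^1(X)=[X,U(1)]$ as an element of $K^{-1}(X)$. Put
\[
Q(\beta)=q(L_\beta-1)\in ko^4(X),\qquad \psi_\beta(\alpha)=q(\alpha L_\beta)\in ko^3(X).
\]
The second symplectic Pontrjagin class is an operation $b\colon ko^4\to ko^8$. Looping it gives homomorphisms $b'\colon ko^3(X)\to ko^7(X)$ and $b''\colon ko^2(X)\to ko^6(X)$. Put
\[
J(X)=\ker b',\qquad D(X)=\coker b',\qquad Z(X)=\coker b''=D(\Sigma X).
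\]
If $\dim X\leqslant9$ and $Q(\beta)=0$, the functional operation associated with $b$ gives a class $\tau(\beta)\in D(X)$; see \S3. Suppose $\dim X\leqslant 8$, $\beta$ is realized and $\psi_\beta(\alpha)=0$. Let $\theta$ generate $H^1(S^1)$. Then $\tau(\beta+\theta\alpha)$ is defined and lies in the summand $Z(X)$ of $D(S^1\times X)$. Call it $\tau_\beta(\alpha)$.

\begin{Theorem}\label{main}
Let $\beta\in H^2(X)$.
\begin{enumerate}
\item[(a)] If $\dim X\leqslant9$, then $\beta$ is realized if and only if $Q(\beta)=0$ and $\tau(\beta)=0$.
\item[(b)] Suppose $\dim X\leqslant8$ and $\beta$ is realized. Then $\psi_\beta$ takes values in $J(X)$, and $\tau_\beta\colon\ker\psi_\beta\to Z(X)$ is a homomorphism. The group $\coker\tau_\beta$ acts freely on $p_\#^{-1}(\beta)$, and the orbit set is a $J(X)/\im\psi_\beta$ torsor. In particular there is a bijection
\[
p_\#^{-1}(\beta)\longleftrightarrow \bigl(J(X)/\im\psi_\beta\bigr)\times\coker\tau_\beta .
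\]
\item[(c)] Statement {\rm(a)} fails in dimension $10$ and statement {\rm(b)} fails in dimension $9$.
\end{enumerate}
\end{Theorem}

If $\dim X\leqslant6$, then $D(X)=0$ and $J(X)=ko^3(X)$. If $\dim X\leqslant5$, then also $Z(X)=0$, so $p_\#^{-1}(\beta)$ is a $\coker\psi_\beta$ torsor, as in Taylor's theorem.

\medskip
The results for manifolds need some more notation. For $x\in H^2(X)$ and $z\in H^4(X)$ with $x^2=2z$, there is a functional Steenrod square
\[
\Phi(x,z)\in H^5(X;\Z/2)/Sq^2H^3(X),
\]
recalled in \S4. Write $\Phi(\beta)=\Phi(\beta,0)$. With $\delta_1$ the integral Bockstein, put
\[
A_\beta=\frac{\ker\bigl(Sq^2\colon H^3(X)\to H^5(X;\Z/2)\bigr)}{2\beta H^1(X)}\times
\frac{H^4(X;\Z/2)}{\{a^2 : a\in H^2(X;\Z/2),\ \delta_1a\in\beta H^1(X)\}} .
\]
Let $v=w_2+w_1^2$ be the second Wu class of $M$. If $v=0$, fix a $\mathrm{Pin}^-$ structure on $M$. A surface in $M$ with a spin normal bundle then has a Brown invariant $\Br\in\Z/8$. If $e\colon M\to S^2$ realizes $\beta$ and $\alpha\in H^1(M)$, let $N_\alpha$ be the framed inverse image of a regular value of $(\alpha,e)\colon M\to S^1\times S^2$.

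\begin{Theorem}\label{five}
Let $\dim M=5$.
\begin{enumerate}
\item[(a)] If $v=0$ or $vH^3(M)\neq0$, then $\beta$ is realized if and only if $\beta^2=0$. In the remaining case $\beta$ is realized if and only if $\beta^2=0$ and $\Phi(\beta)=0$. In that case, if $(M,\beta)=\partial(W,\tilde\beta)$, then
\[
\Phi(\beta)=\langle v_2(W)\,c,[W,M]\rangle\in\Z/2
\]
for any lift $c\in H^4(W,M)$ of $\tilde\beta^2$. Such a $W$ exists when $M$ is orientable.
\item[(b)] Let $\beta$ be realized. If $v\neq0$, then $p_\#^{-1}(\beta)$ is in bijection with $A_\beta$. If $M$ is spin, it is a torsor for
\[
H^3(M)/2\beta H^1(M)\ \oplus\ H^4(M;\Z/2)\ \oplus\ \Z/2 .
\]
If $v=0$ and $M$ is not orientable, it is in bijection with $A_\beta$ when there are $\alpha$ and $a$ with $\delta_1a=\alpha\beta$, $a^2=0$ and $\Br(N_\alpha)\equiv2\bmod4$, and with $A_\beta\times\Z/2$ otherwise.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{six}
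Let $\dim M=6$.
\begin{enumerate}
\item[(a)] If $M$ is spin, $\beta$ is realized if and only if $\beta^2=0$ and $48$ divides $p_1\beta$. If $v\neq0$, it is realized if and only if $\beta^2=0$ and $\Phi(\beta)=0$. If $v=0$ and $M$ is not orientable, it is realized if and only if $\beta^2=0$, $\Phi(\beta)=0$, and the zero set of a generic section of $L_\beta\oplus\bar L_\beta$ has Brown invariant $0$.
\item[(b)] The group $Z(M)$ is cyclic, of order $d$ say. If $M$ is spin,
\[
d=\gcd\bigl(12,\ \tfrac14p_1x : x\in H^2(M),\ x^2\in2H^4(M)\bigr).
\]
Otherwise $d$ divides $6$. In that case $3$ divides $d$ exactly when $M$ is orientable and $3$ divides $x^3$ for every $x\in H^2(M)$. Also $d$ is odd exactly when there are $x,z$ with $x^2=2z$, $\Phi(x,z)=0$ and $vz\neq0$.
\item[(c)] If $\beta$ is realized, $p_\#^{-1}(\beta)$ is in bijection with $\coker\psi_\beta\times\Z/d_\beta$, where $d_\beta$ is the greatest common divisor of $d$ and the values of $\tau_\beta$. Here $ko^3(M)$ is the bordism group of $3$-manifolds mapping to $M$ with spin normal bundle, and $\psi_\beta(\alpha)=\pm2[N_\alpha]$. If $M$ is oriented and $V\to M$ is a null-bordism, in this sense, of two copies of $N_\alpha$, then
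\[
\tau_\beta(\alpha)\equiv\pm\tfrac14\langle p_1(\nu),[V,\partial V]\rangle \bmod d,
\]
where $p_1(\nu)$ is the Pontrjagin class of the normal bundle of $V$ relative to its framing over $\partial V$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{explicit}
Let $\dim M=6$ and let $\beta$ be realized. If $H^1(M;\Z/2)=0$, then $p_\#^{-1}(\beta)$ is in bijection with
\[
H^3(M)\times\frac{\{u\in H^4(M;\Z/2): vu=0\}}{Sq^2H^2(M)}\times\Z/d .
\]
If $M$ is spin and $H^1(M)=0$, it is in bijection with
\[
H^3(M)\times\frac{H^4(M;\Z/2)}{Sq^2H^2(M)}\times H^5(M;\Z/2)\times\Z/d .
\]
\end{Corollary}

Example \ref{taunonzero} shows that $d_\beta$ can be smaller than $d$. Above dimension 6 the invariants are evaluated in only one family of cases: Addendum \ref{seven} decides which classes are realized on spin 7-manifolds with $H^1(M;\Z/2)=0$.

\begin{Remark}
Li and Zhu \cite{LZ}, and Amelotte, Cutler and So \cite{ACS}, study the cohomotopy of orientable 5-manifolds whose first homology has no 2-torsion. The last case of Theorem \ref{five}(a) does not occur for these. Konstantis \cite{Konstantis} classifies $S^3$-bundles over spin 5-manifolds.

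Li, Pan and Wu \cite[Theorem 1.1]{LPW} treat simply connected 6-manifolds. When $H_2(M)$ has no 2-torsion, they describe $[M,S^3]$ in terms of a cyclic group of order dividing 12. In the spin case they state the criterion for realization using a secondary operation. Theorem \ref{six} replaces both by characteristic numbers. The necessity of its condition modulo 48 is Rokhlin's theorem for a regular fibre.

For $\dim X\leqslant6$, the sequence \eqref{sequence} below is due to Nagao \cite{Nagao}, following Hamanaka and Kono \cite{HK}. The range is extended here by using $b$ in place of a Chern class. The characteristic number in Addendum \ref{seven} is of the kind introduced by Kreck and Stolz \cite{KS} and defined for quaternionic line bundles by Crowley and Goette \cite{CG}.
\end{Remark}

\section{Review of some basic results}

\subsection{Isotropy subgroups}
Write $\xi_\beta=L_\beta\otimes_{\mathbb C}\mathbb H$. Define $\kappa\colon S^3/S^1\times S^1\to S^3$ by $\kappa(gS^1,t)=gtg^{-1}$. The following form of Taylor's theorem is \cite[Theorem 3]{KMT}.

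\begin{Result}\label{isotropy}
The class $\beta$ is realized if and only if $\xi_\beta$ is trivial. In that case $[X,S^3]$ acts transitively on $p_\#^{-1}(\beta)$. The isotropy subgroup of $e$ is the image of the homomorphism $\psi_e\colon H^1(X)\to[X,S^3]$ given by $\psi_e(\alpha)=\kappa\circ(e,\alpha)$.
\end{Result}

The map $\kappa$ has degree $\pm2$. By Hopf's theorem it is homotopic to the collapse onto $S^1\wedge S^2$ followed by a power map. So in every dimension
\begin{equation}\label{square}
\psi_e(\alpha)=(\alpha\wedge e)^{\pm2}.
\end{equation}

\subsection{$K$-theory}
For $k=2,3,4$ the group $ko^k(X)$ equals $\widetilde{KO}^k(X)$. Under the identification $KSp^i=KO^{i+4}$, the map $q$ becomes realification and the forgetful map to $K$-theory becomes complexification. The Bott sequence \cite[\S3]{Atiyah} therefore gives an exact sequence
\begin{equation}\label{bott}
ko^2(X)\longrightarrow\widetilde K(X)\xrightarrow{\ q\ }ko^4(X)\xrightarrow{\ \eta\ }ko^3(X).
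\end{equation}

Let $F^p\subset ko^k(X)$ consist of the classes which vanish on the $(p-1)$-skeleton. In the Atiyah--Hirzebruch spectral sequence, $F^p/F^{p+1}$ is a subquotient of $H^p(X;\pi_{p-k}ko)$. The groups $\pi_0ko,\dots,\pi_4ko$ are $\Z,\Z/2,\Z/2,0,\Z$, generated in degrees 1 and 2 by $\eta$ and $\eta^2$. The differential $d_2$ out of each of the first two rows is $Sq^2$. The edge map $ko^4(X)\to H^4(X)$ is $\pm c_2$.

The inclusion $BS^3\to BSp$ is a symplectic orientation of $ko$. Hence there are symplectic Pontrjagin classes in $ko^{4i}(BSp)$, which vanish on $BS^3$ for $i\geqslant2$ and map to $\pm c_{2i}$ in ordinary cohomology \cite{CF}. The operation $b$ is the class with $i=2$.

\subsection{Bordism}
The Atiyah--Bott--Shapiro map $MSpin\to ko$ is 8-connected \cite{Stong}. So for $\dim M=n$ and $n-k\leqslant7$, the Pontrjagin--Thom construction identifies $ko^k(M)$ with the bordism group of maps $f\colon V^{n-k}\to M$ with a spin structure on $\nu=f^*TM-TV$.

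The image in $ko^3(M)$ of a map $M\to S^3$ is represented by the inverse image of a regular value. The Euler class of a quaternionic line bundle $\xi$ is $\pm(\xi-\mathbb H)$, so $\pm Q(\beta)$ is represented by the zero set of a generic section of $\xi_\beta$.

A $\mathrm{Pin}^-$ structure on $M$ induces one on $V$. This gives a homomorphism $\Br\colon ko^{n-2}(M)\to\Omega_2^{\mathrm{Pin}^-}\cong\Z/8$. The torus with its Lie framing has Brown invariant 4 \cite{KT}.

A compact spin manifold $W$ has Gysin maps $\pi_!$ from the real and complex $K$-theory of $(W,\partial W)$ to that of a point. They commute with realification and complexification. The complex one sends $E$ to $\ind E=\langle\hat A(W)\,ch(E),[W,\partial W]\rangle$ \cite{AH}.

\section{The proof of Theorem \ref{main}}

Regard $b$ as a map $BSp\to C=\Omega^\infty\Sigma^8ko$, and let $\hat B$ be its homotopy fibre. Fix a null-homotopy of $b$ on $BS^3$. It defines a map $j\colon BS^3\to\hat B$ over $BSp$.

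\begin{Lemma}\label{connected}
The map $j$ is $10$-connected.
\end{Lemma}
\begin{proof}
It suffices to treat the map of fibres $Sp/Sp(1)\to\Omega C$. The 10-skeleton of $Sp/Sp(1)$ is $S^7$. The transgression maps $H^7(Sp/Sp(1))$ isomorphically onto the kernel of $H^8(BSp)\to H^8(BS^3)$, which is generated by $c_4$. The fundamental class of $\Omega C$ also transgresses to $\pm c_4$. So the map of fibres is an isomorphism on $\pi_7$. On both sides $\pi_8$ and $\pi_9$ have order 2 and are generated by the composites of a generator of $\pi_7$ with $\eta$ and $\eta^2$. Finally $\pi_{10}\Omega C=\pi_3ko=0$.
\end{proof}

Thus $[Y,BS^3]=[Y,\hat B]$ for $\dim Y\leqslant9$. Apply the exact sequence of the principal fibration $\Omega C\to\hat B\to BSp$, as in \cite[\S1]{Taylor}. It identifies the set of stably trivial $S^3$-bundles over $Y$ with $D(Y)$, naturally in $Y$, and the trivial bundle corresponds to 0. Taking $Y=\Sigma X$ with $\dim X\leqslant8$ gives an exact sequence of groups
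\begin{equation}\label{sequence}
0\to Z(X)\xrightarrow{\ \iota\ }[X,S^3]\xrightarrow{\ s\ }J(X)\to0,
\end{equation}
where $s$ is induced by the inclusion $S^3\subset Sp$.

The image of $\iota$ is central. Indeed, an element of it factors through $X/X^{(5)}$. Its commutator with any other element then factors through the 8-connected space $S^3\wedge(X/X^{(5)})$, and so is trivial.

\medskip
Next comes the definition of $\tau$. Let $\dim Y\leqslant9$, and represent $\beta\in H^2(Y)$ by a map $Y\to P=\CP^5$, made into an inclusion. Let $h$ generate $H^2(P)$. If $Q(\beta)=0$, then $Q(h)$ lifts to some $\xi\in ko^4(P,Y)$, and $b(\xi)$ vanishes on $P$. Now $ko^7(P)=0$, because its only $E_2$ term is $H^8(P;\Z/2)$ and this is hit by $Sq^2$. Hence $b(\xi)=\delta m$ for a unique $m\in ko^7(Y)$. Let $\tau(\beta)$ be the class of $m$ in $D(Y)$.

\begin{Lemma}\label{tau}
Up to a universal sign, $\tau(\beta)$ is the element of $D(Y)$ which corresponds to $\xi_\beta$. In particular it does not depend on $\xi$.
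\end{Lemma}
\begin{proof}
The class $\xi$ comes from a null-homotopy of $Y\to P\to BS^3\to BSp$. The composite $Y\to C$ now has two null-homotopies, one from this and one from the fixed null-homotopy on $BS^3$. Their difference is a map $m'\colon Y\to\Omega C$.

The first null-homotopy deforms $j\circ\xi_\beta$ into the fibre $\Omega C$, and the resulting map is $\pm m'$. The second deforms $b\circ\xi\colon P/Y\to C$ into the composite of $P/Y\to\Sigma Y$ with the adjoint of $\pm m'$. So $m=\pm m'$.
\end{proof}

Part (a) follows from Lemma \ref{tau} and Result \ref{isotropy}, since $Q(\beta)$ is the stable class of $\xi_\beta$.

\begin{Lemma}\label{clutch}
Let $\dim X\leqslant8$ and let $e$ realize $\beta$. Then $s\psi_e=\psi_\beta$. If $\psi_\beta(\alpha)=0$, then $\tau_\beta(\alpha)$ is defined and $\psi_e(\alpha)=\iota(\pm\tau_\beta(\alpha))$, with a universal sign.
\end{Lemma}
\begin{proof}
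The circle bundle of $L_\beta$ is $\{(x,g)\in X\times S^3: gS^1=e(x)\}$. The formula $[(x,g),g']\mapsto(x,gg')$ trivializes the associated $S^3$-bundle.

The map $\alpha\colon X\to S^1$ acts as an automorphism of $L_\beta$, and this automorphism represents $\alpha L_\beta\in K^{-1}(X)$. In the trivialization just given, the induced automorphism of $\xi_\beta$ is left multiplication by $g\alpha(x)g^{-1}=\kappa(e(x),\alpha(x))$. This proves $s\psi_e=\psi_\beta$.

The mapping torus of the automorphism of $L_\beta$ is $L_{\beta+\theta\alpha}$, for the appropriate orientation of $S^1$. So $\xi_{\beta+\theta\alpha}$ is pulled back, along $S^1\times X\to\Sigma X$, from the bundle with clutching function $\psi_e(\alpha)$. If $\psi_\beta(\alpha)=0$, that bundle is stably trivial and corresponds to $\iota^{-1}\psi_e(\alpha)\in D(\Sigma X)$.

The projections split $ko^*(S^1\times X)$ compatibly with $b'$. Hence $D(S^1\times X)=D(X)\oplus D(\Sigma X)$. Now apply naturality and Lemma \ref{tau}.
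\end{proof}

For part (b), put $G=[X,S^3]$ and $H=\im\psi_e$, so that $p_\#^{-1}(\beta)=G/H$. By Lemma \ref{clutch}, $\tau_\beta$ is a homomorphism and
\[
s(H)=\im\psi_\beta,\qquad H\cap\iota Z(X)=\iota(\im\tau_\beta).
\]
Since $\iota Z(X)$ is central, it acts on $G/H$ with isotropy subgroup $H\cap\iota Z(X)$ at every point. By \eqref{sequence} the orbit set is $J(X)/s(H)$. This proves (b).

For part (c), recall that $\pi_9(S^2)=\Z/3$ \cite{Toda}. Since $ko^3(S^9)=ko^6(S^9)=0$, statement (b) fails for $S^9$. Let $X$ be $S^2$ with a 10-cell attached by a generator of $\pi_9(S^2)$. Then $ko^4(X)=ko^7(X)=0$. But a generator of $H^2(X)$ is not realized, because $X$ does not retract to $S^2$. \qed

\section{Some remarks on calculations}

Let $K=K(\Z,2)\times K(\Z,4)$, with fundamental classes $\iota_2$ and $\iota_4$, and put $u=\iota_2^2-2\iota_4$. Then $Sq^2u=0$ and $H^5(K;\Z/2)=0$. If $x^2=2z$ in $H^4(X)$, make $(x,z)\colon X\to K$ an inclusion and lift $u$ to $\bar u\in H^4(K,X)$. Then $Sq^2\bar u=\delta\phi$ for a unique $\phi\in H^5(X;\Z/2)$. Its class modulo $Sq^2H^3(X)$ is the functional square $\Phi(x,z)$ of Steenrod \cite{Steenrod}. When $z=0$ one may use $\CP^\infty$ or $\CP^5$ in place of $K$.

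\begin{Lemma}\label{phi}
Let $E\in\widetilde K(X)$ have $c_1(E)=x$ and $c_2(E)=z$. Then $q(E)\in F^5$ if and only if $x^2=2z$. In that case $q(E)\in F^6$ if and only if $\Phi(x,z)=0$.
\end{Lemma}
\begin{proof}
The first statement holds because $c_2(qE)=c_2(E+\bar E)=2z-x^2$.

The Postnikov section $T$ of $BSp$ with homotopy groups $\pi_4$ and $\pi_5$ is the fibre of $Sq^2\colon K(\Z,4)\to K(\Z/2,6)$. A map $X\to T$ which kills the fundamental class comes from a class in $H^5(X;\Z/2)$, unique modulo $Sq^2H^3(X)$. This class is the functional square of the fundamental class \cite{Peterson}.

Under the maps $BU\to BSp\to T$ and $BU\to K$, the fundamental class of $T$ and the class $u$ both pull back to $\pm(c_1^2-2c_2)$. The spaces $T$, $BU$ and $K$ have no mod 2 cohomology in degree 5. So by naturality the two functional squares agree.
\end{proof}

Taking $E=L_\beta-1$ gives the following.

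\begin{Corollary}\label{fivecomplex}
If $\dim X\leqslant5$, then $\beta$ is realized if and only if $\beta^2=0$ and $\Phi(\beta)=0$.
\end{Corollary}

\begin{Lemma}\label{layers}
Let $\dim X\leqslant5$ and let $\beta$ be realized. Then $ko^3(X)/(F^5+\im\psi_\beta)$ is in bijection with $A_\beta$. Moreover $\psi_\beta(\alpha)\in F^5$ if and only if $\alpha\beta=\delta_1a$ for some $a$ with $a^2=0$.
\end{Lemma}
\begin{proof}
In $ko^3(X)$ the spectral sequence gives
\[
F^3/F^4=\ker Sq^2\subset H^3(X),\qquad F^4/F^5=H^4(X;\Z/2)/Sq^2H^2(X).
\]
By \eqref{square}, $\psi_\beta(\alpha)=2y$ for a class $y$ lying over $\pm\alpha\beta$. So $\psi_\beta(\alpha)\in F^4$ exactly when $\alpha\beta=\delta_1a$ for some $a\in H^2(X;\Z/2)$.

Restriction embeds $ko^3(X)/F^5$ in $ko^3(X^{(4)})=[X^{(4)},S^3]$. In the last group, twice any class lying over $\delta_1a$ is represented by $Sq^2a$ \cite[Theorem 6.2]{Taylor}. Hence $\psi_\beta(\alpha)$ is represented in $F^4/F^5$ by $a^2$. The class $a$ can be changed by the reduction of any integral class, and both statements follow.
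\end{proof}

Let $s_3=c_1^3-3c_1c_2+3c_3$ be the third Newton class. Rationally it is $6\,ch_3$.

\begin{Lemma}\label{newton}
If $\dim X\leqslant6$, then $Z(X)=H^6(X)/\{s_3(E):E\in\widetilde K(X),\ q(E)=0\}$.
\end{Lemma}
\begin{proof}
Here $ko^6(X)=H^6(X)$, and $b''$ sends $y\in ko^2(X)=ko^4(\Sigma^2X)$ to $\pm c_4(y)$. The complex class underlying $y$ is the product of the Bott class with some $E\in\widetilde K(X)$. By \eqref{bott}, the classes $E$ which occur are those with $q(E)=0$. The fourth Chern class of such a product is the double suspension of $\pm s_3(E)$. To see this, compare Chern characters in the universal case $BU$, whose cohomology is torsion free.
\end{proof}

\section{Some results on manifolds}

Let $n=\dim M$. By Wu's formula, $Sq^2$ on $H^{n-2}(M;\Z/2)$ is multiplication by $v$.

\begin{Lemma}\label{top}
Let $n=5$ or $6$, and consider $F^n\subset F^{n-1}\subset ko^{n-2}(M)$.
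\begin{enumerate}
\item[(a)] If $v\neq0$, then $F^n=0$. If $v=0$, then $F^n\cong\Z/2$ and $\Br$ is injective on it.
\item[(b)] Let $M$ be spin. Then $\pi_!$ is injective on $F^n$. If $y\in F^{n-1}$ is represented by $u\in H^{n-1}(M;\Z/2)$ and $\lambda$ is a real line bundle, then
\[
\pi_!\bigl((\lambda-1)y\bigr)=\langle w_1(\lambda)u,[M]\rangle\,\eta^2 .
\]
Hence $y=0$ if and only if $\pi_!(\lambda y)=0$ for every $\lambda$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The group $F^n$ is a quotient of $H^n(M;\Z/2)$. It is generated by the class $\eta^2$ on a top cell, that is, by a Lie framed torus in a ball. If $v\neq0$, this class is hit by $d_2=Sq^2$. If $v=0$, it has Brown invariant 4. If $M$ is spin, $\pi_!$ sends it to $\eta^2$.

The class $\lambda-1$ has filtration 1 and is represented by $w_1(\lambda)\in H^1(M;\pi_1KO)$. The formula follows from the multiplicativity of the spectral sequence, and the last statement from Poincar\'e duality.
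\end{proof}

\subsection{Dimension five}
\begin{proof}[Proof of Theorem \ref{five}]
Use Corollary \ref{fivecomplex}, and assume $\beta^2=0$. If $vH^3(M)\neq0$, then $\Phi(\beta)$ lies in the zero group. If $v=0$, then $Q(\beta)$ is $\epsilon\in\Z/2$ times the class $\eta$ on a top cell. By \eqref{bott}, $\eta Q(\beta)=0$. By Lemma \ref{top}(a), the class $\eta^2$ on a top cell is non-zero. So $\epsilon=0$.

In the remaining case $Sq^2H^3(M)=0$. The class $\tilde\beta$ gives a map $(W,M)\to(\CP^\infty,M)$. If $c$ is the pull-back of $\bar u$, then
\[
\langle\Phi(\beta),[M]\rangle=\langle Sq^2c,[W,M]\rangle=\langle v_2(W)c,[W,M]\rangle .
\]
Any other lift of $\tilde\beta^2$ differs from $c$ by some $\delta y$ with $y\in H^3(M)$. This changes the number by $\langle vy,[M]\rangle=0$. The group $\Omega_5^{SO}(\CP^\infty)=\Omega_5^{SO}$ is detected by $w_2w_3$. If $M$ is orientable, $w_3$ is the reduction of an integral class, so $w_2w_3=0$ and $W$ exists. This proves (a).

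For (b), the set $p_\#^{-1}(\beta)$ is a $\coker\psi_\beta$ torsor. If $v\neq0$, then $F^5=0$ and Lemma \ref{layers} gives the result. If $v=0$, it remains to decide whether the generator of $F^5\cong\Z/2$ lies in $\im\psi_\beta$. By \eqref{square}, $\Br\psi_\beta(\alpha)=\pm2\Br(N_\alpha)$. Lemmas \ref{layers} and \ref{top}(a) now give the stated criterion.

Finally let $M$ be spin. Choose real line bundles $\lambda_1,\dots,\lambda_r$ whose classes form a basis of $H^1(M;\Z/2)$. The edge map, $\pi_!$, and the maps $y\mapsto\pi_!((\lambda_i-1)y)$ together give a homomorphism
\[
ko^3(M)\to H^3(M)\oplus\Z/2\oplus(\Z/2)^r .
\]
The edge map is onto because $Sq^2H^3(M)=0$. Every class in $H^4(M;\Z/2)$ represents an element of $F^4$. So by Lemma \ref{top}(b) the homomorphism is an isomorphism. Since $\psi_\beta(\alpha)$ is twice a class lying over $\pm\alpha\beta$, its image is $(\pm2\alpha\beta,0,0)$.
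\end{proof}

\subsection{Dimension six}
\begin{Lemma}\label{kernel}
Let $\dim M=6$ and let $E\in\widetilde K(M)$ have $c_1(E)=x$ and $c_2(E)=z$. If $v\neq0$, then $q(E)=0$ if and only if $x^2=2z$ and $\Phi(x,z)=0$. If $M$ is spin, then $q(E)=0$ if and only if $x^2=2z$ and
\[
\ind E=\tfrac16s_3(E)-\tfrac1{24}p_1x
\]
is even.
\end{Lemma}
\begin{proof}
The first statement follows from Lemmas \ref{phi} and \ref{top}(a). Let $M$ be spin and $x^2=2z$, so that $q(E)\in F^5$. Realification $\pi_2K\to\pi_2KO$ is onto. So for every real line bundle $\lambda$,
\[
\pi_!\bigl(\lambda\,q(E)\bigr)=\ind(\lambda_{\mathbb C}E)\,\eta^2=\ind(E)\,\eta^2 ,
\]
where the second equality holds because $ch(\lambda_{\mathbb C})=1$. Now apply Lemma \ref{top}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
By Theorem \ref{main}, $\beta$ is realized exactly when $q(L_\beta-1)=0$. The first two statements of (a) are Lemma \ref{kernel} for $E=L_\beta-1$. The third follows from Lemmas \ref{phi} and \ref{top}(a) and the description of $Q(\beta)$ in \S2.3.

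For (b), use Lemma \ref{newton}. The map $BU\to K$ is 6-connected, so every pair $(x,z)$ is $(c_1,c_2)$ of some $E$. Let $E_0$ be the pull-back of a generator of $\widetilde K(S^6)$ under the collapse onto a top cell. It has $c_1=c_2=0$ and $s_3=\pm6$.

If $M$ is spin, then $\ind E_0=\pm1$, so for given $(x,z)$ the index takes every integer value. Since $s_3(E)=6\ind E+\frac14p_1x$, Lemma \ref{kernel} gives the formula for $d$.

If $M$ is not orientable, then $H^6(M)=\Z/2$. If $M$ is orientable and not spin, then $q(E_0)=0$. In both cases $d$ divides 6. Modulo 3 one has $s_3(E)\equiv x^3$. For every line bundle $L$, the class $L-\bar L$ lies in $\ker q$ and has $s_3=2c_1(L)^3$. This settles the prime 3. If $x^2=2z$, then modulo 2
\[
s_3(E)\equiv xz+c_3(E)\equiv Sq^2z\equiv vz .
\]
So $d$ is odd exactly when some $E\in\ker q$ has $vz\neq0$. This forces $v\neq0$, and then Lemma \ref{kernel} applies.

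The first two statements of (c) follow from Theorem \ref{main}, \eqref{square} and \S2.3. For the last, let $U$ be the homotopy fibre of $S^3\to\Omega^\infty\Sigma^3MSpin$. In the range needed, $U$ agrees with the fibre of $S^3\to Sp$, and hence with $\Omega^2C$. So $[M,U]=H^6(M)$, and the map $[M,U]\to[M,S^3]$ induces $\pm\iota$.

Let $S$ be the sphere spectrum, and let $U'=\Omega^\infty\Sigma^2(MSpin/S)$ be the fibre of $\Omega^\infty\Sigma^3S\to\Omega^\infty\Sigma^3MSpin$. Both $U$ and $U'$ are 5-connected with $\pi_6\cong\Z$. The group $\pi_6U'$ is the bordism group of spin 4-manifolds with framed boundary, and it is identified with $\Z$ by the relative class $\frac12p_1$. The group $\Omega_4^{Spin}\cong\Z$ injects into $\pi_6U$ and $\pi_6U'$, with cokernels $\pi_6(S^3)=\Z/12$ and $\pi_3(S)=\Z/24$. So the natural map $U\to U'$ is multiplication by $\pm2$ on $\pi_6$.

By \eqref{square}, two copies of $N_\alpha$ represent $\psi_e(\alpha)^{\pm1}$. The null-bordism $V$ defines a lift $m\in[M,U]=\Z$ of this map. Its image in $[M,U']=\Z$ is the relative bordism class of $V$. Thus $2m=\pm\frac12\langle p_1(\nu),[V,\partial V]\rangle$, and Lemma \ref{clutch} finishes the proof.
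\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
In both cases $H^1(M)=0$, so only the spectral sequence for $ko^3(M)$ is needed. By Lemma \ref{top}(a), the only non-zero differential into $H^6(M;\pi_2ko)$ is $d_2$, which is multiplication by $v$. If $H^1(M;\Z/2)=0$, then $H^5(M;\Z/2)=0$ and the first statement follows.

Let $M$ be spin. For $w\in H^1(M;\Z/2)$ and $y\in H^3(M;\Z/2)$,
\[
wSq^2y=Sq^2(wy)+Sq^1(w^2y)=0 .
\]
So each $d_2$ into $H^5(M;\Z/2)$ vanishes. As shown above, every $x\in H^2(M)$ with even square is $c_1$ of an element of $\ker q$. By \eqref{bott}, $x$ lifts to $ko^2(M)$. So $d_3$ vanishes on $H^2(M)$, and the second statement follows.
\end{proof}

\subsection{Dimension seven}
Let $M$ be a spin 7-manifold. Since $\Omega_7^{Spin}(\CP^\infty)=0$ \cite{KS,Stong}, the map $\beta\colon M\to P=\CP^5$ extends over a spin manifold $W$ with boundary $M$. If $\beta^2=0$ and $\Phi(\beta)=0$, then $h^2$ has a lift $\bar u\in H^4(P,M)$ with $Sq^2\bar u=0$. Let $c\in H^4(W,M)$ be the pull-back of any such lift.

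\begin{Addendum}\label{seven}
Suppose also that $H^1(M;\Z/2)=0$. Then $\beta$ is realized if and only if $\beta^2=0$, $\Phi(\beta)=0$, and $\frac14\langle2c^2-p_1(W)c,[W,M]\rangle$ is divisible by
\[
\gcd\bigl(12,\ \tfrac14p_1y: y\in H^3(M),\ Sq^2y=0\bigr).
\]
\end{Addendum}
\begin{proof}
Here $H^6(M;\Z/2)=0$. So by Lemma \ref{phi} the first two conditions say that $Q(\beta)=0$. For the same reason, the image of $ko^3(M)$ in $H^3(M)$ is $\ker Sq^2$. Also $ko^7(M)=H^7(M)=\Z$.

For any compact spin 8-manifold $W'$ and any $\xi\in ko^4(W',\partial W')$, the index
\[
\tfrac1{24}p_1c_2(\xi)+\tfrac1{12}\bigl(c_2(\xi)^2-2c_4(\xi)\bigr)
\]
is even, because it is the complexification of an element of $\pi_4KO$. Hence
\[
c_4(\xi)\equiv\tfrac14\bigl(2c_2(\xi)^2+p_1c_2(\xi)\bigr)\bmod12 .
\]

Take $W'=[0,1]\times M$. On a class lying over $y\in H^3(M)$, the map $b'$ has value $\pm\frac14p_1y$ modulo 12. The top cell contributes the value 12, since $\pi_6(S^3)=\Z/12$. So $D(M)$ is cyclic of the stated order.

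Now take $W'=W$. A lift $\xi\in ko^4(P,M)$ of $Q(h)$ can be changed by any element of $\delta\,ko^3(M)$, so it can be chosen with $c_2(\xi)=-\bar u$. The congruence for its pull-back to $(W,M)$ shows that the stated number is $\pm\tau(\beta)$.
\end{proof}

\section{Some examples}

\subsection{Classes which are not realized}
\begin{Example}\label{lens}
Let $n$ be even and let $M=S^5/(\Z/n)$, with the group acting by scalars. Then $M$ bounds the disc bundle $W$ over $\CP^2$ with Euler class $nh$, and $w_2(W)=h$. So $v\neq0$ and $H^3(M)=0$, which is the last case of Theorem \ref{five}(a).

The class $\beta=kh$ has square zero when $n$ divides $k^2$. Then $\Phi(\beta)\equiv k^2/n\bmod2$. The set $A_\beta$ is a point. Hence $[M,S^2]$ is in bijection with $\{k\in\Z/n: 2n\mid k^2\}$. For $n=4$, the class $2h$ has square zero and is not realized.
\end{Example}

\begin{Example}
By Wall's classification \cite{Wall}, for each integer $k$ there is a simply connected spin 6-manifold $M_k$ with the cohomology ring of $S^2\times S^4$ and with $p_1x=24k$, where $x$ generates $H^2(M_k)$. If $k$ is even, every class is realized by exactly 24 homotopy classes of maps. If $k$ is odd, only the even multiples of $x$ are realized, each by exactly 12.
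\end{Example}

\subsection{Isotropy subgroups in dimension six}
\begin{Example}\label{nonnormal}
Let $M=S^1\times S^2\times S^3$, and let $\alpha$, $e$ and $g$ be the three projections. Here $d=12$. The commutator of $g$ and $\psi_e(\alpha)$ is a map $M\to S^3\wedge S^3$ of degree $\pm2$ followed by the Samelson product. That product generates $\pi_6(S^3)$ \cite{Bott}, so the commutator has order 6.

The group $\im\psi_e$ injects into $H^3(M)$, and conjugation does not change the image there. So $\im\psi_e$ is not normal. The maps $e$ and $g\cdot e$ realize the same class and have different isotropy subgroups. In particular, replacing $BS^3$ by an H-space as in \cite[Remark 5.6]{Taylor} computes the isotropy subgroups only through dimension 5.
\end{Example}

\begin{Example}\label{taunonzero}
Let $T$ be the homotopy fibre of the generator $S^1\times S^2\to K(\Z,3)$, and let $(\alpha,e)\colon T\to S^1\times S^2$ be the projection. Then $H^2(T)$ is generated by $\beta=p_\#(e)$, and $\alpha\beta=0$. The fibre of the projection is $\CP^\infty$. By surgery below the middle dimension, the spin bordism class of $\CP^3\to T$ contains a 3-connected map $M\to T$. Then $\beta$ generates $H^2(M)$, and $p_1\beta=0$ by bordism invariance. So $d=12$.

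Put $g=\alpha\wedge e\in[M,S^3]$. Since $s(g)\in F^4$, one has $4s(g)=0$. So $2\alpha\in\ker\psi_\beta$, and $\iota\tau_\beta(2\alpha)=g^{\pm4}$.

Let $R$ be the fibre of $\mathcal P^1\colon K(\Z,3)\to K(\Z/3,7)$, and let $S^3\to R$ generate $\pi_3R$. The composite $T\to S^3\to R$ comes from a class in $H^6(T;\Z/3)$ whose restriction to $\CP^\infty$ is $\pm\mathcal P^1h=\pm h^3$. This class is non-zero on $\CP^3$, and hence on $M$. Since $\mathcal P^1H^2(M)=0$, the group $H^6(M;\Z/3)$ injects into $[M,R]$. So $g$ has image of order 3 in $[M,R]$, and $g^{16}\neq1$. It follows that $\tau_\beta(2\alpha)$ has order divisible by 3, and $d_\beta$ divides 4.
\end{Example}

\end{document}
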